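\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\len}{{\rm len}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\area}{{\rm Area}}
\newcommand{\cost}{{\rm cost}}

\title{A Constant-Factor Approximation for the Traveling Salesman Problem
with Arbitrary Balls in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time constant-factor approximation for the
traveling salesman problem with neighborhoods (TSPN) when the neighborhoods are
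balls in $\RR^3$, with no restriction on their radii or their intersections.
This answers a question of Dumitrescu and T\'oth. A constant ratio was known for
congruent balls, for disjoint balls, and for disks in the plane.

The planar algorithm depends on the linear union complexity of disks, a property
that fails in space. We use instead the Jones--Okikiolu theorem, by which a short
connected network is nearly straight at most locations and scales. It follows
that, after some cheap detours are added to an initial network, the remaining balls
can be arranged in trees of constant depth in which only $O(\log^{0.97} n)$ detours
have to be chosen at each node. These are found by exhaustive search.

\medskip
\noindent\textbf{\small Keywords}:
Traveling salesman, neighborhoods, balls, approximation algorithm,
geometric covering, Jones $\beta$-numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

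An instance of the \emph{traveling salesman problem with neighborhoods} (TSPN)
is a family of $n$ regions in $\RR^d$. A \emph{tour} is a closed curve that meets
all of them, and the task is to find a tour of minimum length. The problem was
introduced by Arkin and Hassin~\cite{AH94}. Balls are the basic example: each client
has a location and a distance within which the salesman has to pass. When all radii
are zero we recover the Euclidean TSP, which is NP-hard and has a polynomial-time
approximation scheme (PTAS) in every fixed dimension~\cite{Ar98,Mi99}.

\paragraph{Related work.}
For general, possibly disconnected, regions no constant ratio is achievable unless
${\rm P}={\rm NP}$~\cite{SS06}. Connected regions in the plane admit the ratio
$O(\log n)$~\cite{MM95,EFS09}, and a constant ratio if their diameters are
comparable~\cite{DM03}. Disjoint fat convex regions admit a constant
ratio~\cite{BGK+05,EFS09}, and fat weakly disjoint regions admit a PTAS even in
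doubling metrics~\cite{CJ16}.

Dumitrescu and T\'oth~\cite{DT16} studied planes, lines and unit balls in $\RR^3$ and
in higher dimensions, and obtained the ratios $O(1)$, $O(\log^3 n)$ and $O(1)$,
respectively. Planes were later shown to admit a PTAS~\cite{AFHS19}, and lines to be
APX-hard~\cite{AKLV22}. The same paper explains why its method for unit balls breaks
down when the radii vary, and asks whether balls of arbitrary radii in $\RR^3$ admit a
constant ratio~\cite[Section~6, Question~5]{DT16}. To our knowledge, the best ratio in
the literature for this case is $O(\log n)$, which results from treating $O(\log n)$
classes of comparable radii separately.

The closest earlier work is the constant-factor approximation of Dumitrescu and
T\'oth for disks in the plane~\cite{DT17}. They construct a short network that passes
near every disk, and express the choice of detours from it as a weighted hitting set
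problem for disks. That problem has a constant-factor approximation by Chan, Grant,
K\"onemann and Sharpe~\cite{CGKS12}, because the union of $n$ disks has complexity
$O(n)$. The reduction carries over to $\RR^3$. The last step does not, since the union
of $n$ balls can have quadratic complexity.

\paragraph{Our results.}
We answer the question in the affirmative; see Table~\ref{table}.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a deterministic polynomial-time algorithm that
computes, for any $n$ closed balls in $\RR^3$, a tour at most $C$ times as long as a
shortest one.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Neighborhoods & Earlier ratio & This paper\\ \hline\hline
Arbitrary disks in $\RR^2$ & $O(1)$ \cite{DT17} & ---\\ \hline
Congruent balls in $\RR^3$ & $O(1)$ \cite{DT16} & ---\\ \hline
Disjoint balls in $\RR^3$ & $O(1)$ \cite{EFS09} & ---\\ \hline
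Arbitrary balls in $\RR^3$ & $O(\log n)$ & $O(1)$\\ \hline
\end{tabular}
\caption{Polynomial-time approximation ratios for disks and balls.}\label{table}
\end{table}

The constant $C$ and the constants in the running time are very large, and we make no
attempt to optimize them.

As in~\cite{DT17}, we begin with a network $G$ and a covering problem whose sets are
detours from $G$ (Section~\ref{sec:probes}). We do not approximate this covering
problem within a constant factor. We allow an additive error of $O(\len(G))$, and the
proof consists in making use of it. There are $O(\log n)$ scales, so each scale may
spend about a $1/\log n$ fraction of $\len(G)$. On the other hand, at a typical
location and scale $G$ is straight up to a relative error of $O(1/\sqrt{\log n})$.

This flatness has two consequences. First, the budget pays for visiting every ball
whose distance from the vertices of $G$ is less than about $\log^{-3.6} n$ times its
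radius (Section~\ref{sec:grazing}). Second, we partition the other balls hierarchically
and construct \emph{walls}: sets of detours after whose addition any further detour is
useful in only $O(1)$ parts. The budget pays for all large walls, and each of the
other walls has $O(\log^{0.96} n)$ elements (Section~\ref{sec:walls}). Since only
polylogarithmically many detours are candidates at any one place, exhaustive search
then runs in polynomial time (Section~\ref{sec:algorithm}).

\paragraph{Preliminaries.}
We work in the real RAM model with square roots and rounding, and assume $n\ge2$. An
input ball $B$ has center $c_B$ and radius $r_B\ge 0$, and $L^*$ is the length of a
shortest tour. We write $U(x,t)$ for the closed ball of radius $t$ about $x$. A set is
\emph{$t$-separated} if its pairwise distances are at least $t$. A \emph{power of two}
may have a negative exponent. It suffices to find a connected union of segments of
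total length $O(L^*)$ that meets all balls, since traversing each segment twice gives
a tour.

Let $k$ be a sufficiently large absolute constant divisible by $100$. Let $b$ be the
least power of two with $b\ge k$ and $b^k\ge\log_2 n$, and put
\[ h=b^k,\qquad q=h^{3.6}. \]
Thus $\log_2 n\le h=O_k(\log n)$. Constants hidden in $O(\cdot)$ do not depend on $k$.
We write $X\lesssim Y$ if $X\le b^{c}\,Y$ for an absolute constant $c$ that does not
depend on $k$. For example, $\log h\lesssim1$. Since $k$ is chosen last, every factor
hidden in $\lesssim$ is at most $h^{0.001}$.

\begin{observation}\label{obs:star}
For $x\in\RR^3$ and $t>0$ there is a star centered at $x$, with $O(1)$ edges and length
$O(t)$, that meets every ball $B$ with $\dist(x,B)\le t\le100\,r_B$.
\end{observation}

Indeed, such a ball contains a ball of radius $t/100$ lying in $U(x,2t)$. So it
suffices to join $x$ to the points of $x+\frac{t}{100}\ZZ^3$ in $U(x,2t)$.

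\section{From tours to a covering problem}\label{sec:probes}

The reduction in this section is a variant of the one in~\cite{DT17}, which builds on
the stratified grids of Mitchell~\cite{Mi10}.

\paragraph{Construction of the network $G$.}
Let $x_0$ minimize $\max_B\dist(x_0,B)$, and let $\rho$ be the minimum. This is an
LP-type problem of fixed dimension, solvable in polynomial time~\cite{MSW96}. If
$\rho=0$ we output $x_0$. Otherwise scale so that $\rho=n$. Every point of a shortest
tour is within $L^*/2$ of every ball, so $L^*\ge2n$. The star of
Observation~\ref{obs:star} with $x=x_0$ and $t=n$ meets all balls of radius at least
$n$. We add it to the output and discard these balls. If no ball remains, we are done.

Start with $S=\emptyset$, scan the remaining balls in order of increasing radius, and
add $c_B$ to $S$ if $\dist(c_B,S)>4r_B$. At the end, $\dist(c_B,S)\le4r_B$ for all of
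them.

\begin{lemma}\label{lem:mst}
A minimum spanning tree of $S$ has length at most $2L^*$.
\end{lemma}
\begin{proof}
Assume $|S|\ge2$, and let $\Sigma$ be the sum of the radii of the selected balls. Visit
their centers in the order in which a shortest tour visits the balls. The resulting
polygon has length $T\le L^*+2\Sigma$. Any two selected balls satisfy
$|c_B-c_{B'}|>4\max(r_B,r_{B'})$, so $T\ge4\Sigma$. Hence $T\le2L^*$.
\end{proof}

Let $G$ be the greedy $2$-spanner of $S$, viewed as a union of segments. It is
computable in polynomial time, any $s,s'\in S$ are joined in $G$ by a path of length at
most $2|s-s'|$, and $\len(G)$ is $O(1)$ times the length of a minimum spanning tree of
$S$~\cite{NS07,BLW19}. Consequently
\[ \Lambda:=n+\len(G)=O(L^*). \]
We add to the output $G$, a shortest segment from $x_0$ to $S$, and a shortest segment
from $c_B$ to $S$ for each ball of radius less than $1$. This costs $O(\Lambda)$. Let
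$\B$ be the set of balls that have radius in $[1,n)$ and are disjoint from $G$. Only
these still have to be visited.

For each power of two $\ell$, fix a maximal $\ell$-separated set $N_\ell\subseteq S$.
Since $G$ is connected,
\begin{equation}\label{eq:net}
|N_\ell|\le1+2\,\len(G)/\ell=O(\Lambda/\ell)\qquad\text{for }\ell\le n .
\end{equation}

\paragraph{Flatness.}
For a dyadic cube $Q$ of side length $\ell(Q)$, let $3Q$ be the concentric cube of side
length $3\ell(Q)$. The theorem of Jones~\cite{Jo90} and Okikiolu~\cite{Ok92}
(see also~\cite{Sc07}) states the following. If $\Gamma\subset\RR^3$ is compact and
connected, and $w_Q$ is the least radius of an infinite cylinder containing
$\Gamma\cap3Q$, then $\sum_Q w_Q^2/\ell(Q)=O(\len(\Gamma))$, where the sum is over all
dyadic cubes.

For $z\in N_\ell$, define $\beta(z,\ell)$ so that $\beta(z,\ell)\,\ell^2$ is the
largest area of a triangle with vertices in $G\cap U(z,4\ell)$. Take $\Gamma=G$ and a
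dyadic cube $Q\ni z$ of side length $4\ell$. Then $U(z,4\ell)\subset3Q$, so
$\beta(z,\ell)=O(w_Q/\ell)$. Each cube arises from $O(1)$ pairs $(z,\ell)$. Therefore
\begin{equation}\label{eq:jones}
\sum_{\ell}\sum_{z\in N_\ell}\beta(z,\ell)^2\,\ell=O(\Lambda).
\end{equation}

\paragraph{Probes.}
A \emph{probe} is a pair $(s,\eps)$, where $\eps\in[1/q,100n]$ is a power of two and
$s\in N_{\eps/2}$. We call $s$ its \emph{center} and $\eps$ its \emph{size}. The
\emph{cost} of a set of probes is the sum of their sizes. The probe \emph{serves}
$B\in\B$ if
\[ \max\{\dist(s,B),\,r_B/q\}\le\eps\le100\,r_B. \]
By Observation~\ref{obs:star}, a star of length $O(\eps)$ attached to $G$ at $s$ meets
all balls served by $(s,\eps)$. So our goal is to serve $\B$ at cost $O_k(L^*)$.

For $s\in S$ and $t>0$, let $\pi(s,t)=(s',\eps)$, where $\eps$ is the power of two in
$[2t,4t)$ and $s'$ is a point of $N_{\eps/2}$ nearest to $s$. Then
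\begin{equation}\label{eq:snap}
\max\{\dist(s,B),\,r_B/q\}\le t\le25\,r_B
\quad\Longrightarrow\quad \pi(s,t)\text{ is a probe that serves }B .
\end{equation}
Call $B\in\B$ \emph{grazing} if $\dist(B,S)\le r_B/q$. Let $\B'$ be the set of balls
in $\B$ that are not grazing.

\begin{lemma}\label{lem:opt}
Some set $X^*$ of probes of cost $O(L^*)$ serves all balls in $\B'$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a shortest tour together with a shortest segment joining it to $S$, so
that $\len(\Gamma)\le L^*+n$. For $B\in\B'$ choose $y_B\in B\cap\Gamma$. We have
$r_B/q<\dist(y_B,S)\le5r_B$. For each power of two $t$, let $Y_t$ be a maximal
$(t/4)$-separated subset of the points $y_B$ with $t/2<\dist(y_B,S)\le t$. For each
$y\in Y_t$ take $\pi(s,2t)$, where $s\in S$ is nearest to $y$. By~\eqref{eq:snap} these
probes serve $\B'$, and their cost is $O(\sum_t t|Y_t|)$.

The open balls of radius $t/8$ about the points of $Y_t$ are disjoint. Each contains a
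part of $\Gamma$ of length at least $t/8$, because $\Gamma$ is connected and meets $S$.
Their points are at distance between $3t/8$ and $9t/8$ from $S$, so no point is covered
for more than two values of $t$. Thus $\sum_t t|Y_t|\le16\,\len(\Gamma)$.
\end{proof}

The next lemma turns existence statements into algorithms. A \emph{requirement} is
either one ball of $\B$, or a pair of balls of $\B$ that are served by a common probe.
A probe \emph{meets} the requirement if it serves at least one of its balls. A
\emph{fractional cover} assigns nonnegative weights to the probes so that every
requirement is met by total weight at least $1$. Its cost is the weighted sum of sizes.

\begin{lemma}\label{lem:greedy}
If a given set of requirements has a fractional cover of cost $\Phi$, then probes of
total cost $O(\Phi\log h)$ that meet all of them can be found in polynomial time.
\end{lemma}
\begin{proof}
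Identify requirements that are met by the same probes. Consider the requirements met
by a fixed probe $(s,\eps)$. Any probe $(s',\eps')$ meeting one of them has size within
a factor $(100q)^2$ of $\eps$, and $|s-s'|=O(q^2\eps)$. There are $q^{O(1)}$ such
probes. Whether $(s',\eps')$ serves $B$ is decided by three inequalities that are
linear in $(c_B,r_B,|c_B|^2-r_B^2)\in\RR^5$, and an arrangement of $q^{O(1)}$
hyperplanes in $\RR^5$ has $q^{O(1)}$ faces. So after the identification each probe
meets $q^{O(1)}$ requirements. For weighted set cover with sets of at most $m$ elements,
the greedy algorithm is within a factor $1+\ln m$ of the fractional
optimum~\cite{Ch79}.
\end{proof}

\section{Grazing balls}\label{sec:grazing}

In this section we show that the grazing balls are cheap to serve. The argument is a
dichotomy between the area of a convex set and that of its polar. Arya, da Fonseca and
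Mount~\cite{AFM12} used a dichotomy of this kind to approximate convex bodies.

\begin{lemma}\label{lem:grazing}
The grazing balls have a fractional cover of cost $O(h^{-0.02}\Lambda)$.
\end{lemma}
\begin{proof}
Fix a power of two $R\in[1,n]$, consider the grazing balls with $R\le r_B<2R$, and put
\[ \eps=R/q,\qquad P=\sqrt{R\eps}=R/\sqrt q,\qquad J=h^{1/4},\qquad \ell=JP,
\qquad\gamma=h^{-1.02}. \]
We define two weight functions $y_1,y_2$ on $S$, and give the probe $\pi(s,4\eps)$
weight $y_1(s)+y_2(s)$ for each $s\in S$. Below, $H$ ranges over the planes $x_i=jR/4$
with $i\in\{1,2,3\}$ and $j\in\ZZ$, and $\bar s$ is the orthogonal projection of $s$
onto $H$.

\medskip\noindent\emph{The first weight.}
Breaking ties in a fixed order, let
\[ y_1(s)=\frac{16\gamma}{P^2}\sum_H\area\{u\in H:\ s\text{ is the point of $S$
nearest to }u,\ |u-s|\le4R\}. \]
All these points $u$ lie in the balls $U(z,5R)$ with $z\in N_R$, each of which meets
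$O(1)$ planes. By~\eqref{eq:net} the total area is $O(R\Lambda)$, so
\begin{equation}\label{eq:y1}
\eps\sum_s y_1(s)=O(\gamma\Lambda).
\end{equation}

\noindent\emph{The second weight.}
For $u\in H$, consider the probability distributions on $S$ with ${\rm E}\,\bar s=u$.
If there are any, minimize ${\rm E}\,|s-u|^2$ among them. This linear program has three
equality constraints, so some optimum is supported on at most three points. Let
$A_H(u)$ be the first such support in a fixed order, or $\emptyset$ if the program is
infeasible. For every $x\in H$, a feasible distribution satisfies
${\rm E}\,|s-x|^2={\rm E}\,|s-u|^2+|u-x|^2$. Hence the same optimum minimizes
${\rm E}\,|s-x|^2$.

For $z\in N_\ell$, let $K_z$ be the set of points within $4P/J$ of
$\conv(S\cap U(z,2\ell))$. A convex polygon has at most four times the area of the
largest triangle on its vertices. So the projection of $K_z$ onto any plane has area
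$O(\beta(z,\ell)\ell^2+\ell P/J)=O(\beta(z,\ell)\ell^2+P^2)$. Let $Y_H$ be the union of
the projections onto $H$ of the sets $K_z$ with $\dist(z,H)\le4R$, and let
\[ y_2(s)=\frac{2}{\gamma P^2}\sum_H\area\{u\in Y_H:\ s\in A_H(u)\}. \]
Each $z$ contributes to $O(1)$ planes. Using~\eqref{eq:net} again, we get
\begin{equation}\label{eq:y2}
\eps\sum_s y_2(s)
=O\Bigl(\frac1{\gamma R}\sum_{z\in N_\ell}\bigl(\beta(z,\ell)\ell^2+P^2\bigr)\Bigr)
=O\Bigl(\frac1{\gamma\sqrt q}\Bigl(J\sum_{z\in N_\ell}\beta(z,\ell)\,\ell
+\frac\Lambda J\Bigr)\Bigr).
\end{equation}

\noindent\emph{Every ball is covered.}
Let $B$ be one of our balls, let $c=c_B$, and let $p\in S$ be nearest to $c$. Then
$R\le|c-p|\le3R$. The middle half of the segment $pc$ has extent greater than $R/4$ in
some coordinate. So some plane $H$ contains a point $x=p+t(c-p)$ with
$\frac14\le t\le\frac34$. For $s\in S$ let
\[ F(s)=|s-x|^2-|p-x|^2=t\bigl(|s-c|^2-|p-c|^2\bigr)+(1-t)|s-p|^2 . \]
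Both terms on the right are nonnegative. Call $s$ \emph{good} if $F(s)\le P^2$. A good
point has $|s-c|-|p-c|\le4P^2/(2R)=2\eps$, and thus $\dist(s,B)\le4\eps$.
By~\eqref{eq:snap}, $\pi(s,4\eps)$ serves $B$. So it suffices to show that the good
points have total weight at least $1$.

Put $\theta_s=P^2/(F(s)+P^2)\in(0,1]$ and $\xi_s=\theta_s(\bar s-\bar p)$. Since
$F(s)\ge|s-p|^2/4$,
\begin{equation}\label{eq:theta}
\theta_s|s-p|\le\min\{P,\ 4P^2/|s-p|\}.
\end{equation}

\emph{Case 1: $|\det(\xi_s,\xi_{s'})|\le\gamma P^2$ for all $s,s'\in S$.}
Use orthonormal coordinates on $H$ whose first axis is parallel to a longest vector
$\xi_s$. Let $a_i$ be the largest absolute value of the $i$th coordinate of any
$\xi_s$. Then $a_2\le a_1\le P$ and $a_1a_2\le\gamma P^2$. Consider the rectangle of
vectors $v$ parallel to $H$ with $|v_i|\le\min\{P^2/(8a_i),R/2\}$ for $i=1,2$. Its area
is at least $\min\{P^2/(16\gamma),PR/4\}=P^2/(16\gamma)$. Each such $v$ satisfies
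$\langle v,\xi_s\rangle\le P^2/4$ for all $s$. If $s\in S$ is nearest to $x+v$, then
\[ 0\ge|s-x-v|^2-|p-x-v|^2=F(s)-\frac{2\langle v,\xi_s\rangle}{\theta_s}
\ge F(s)-\frac{F(s)+P^2}{2}, \]
so $s$ is good. Also $|x+v-s|\le|x+v-p|\le4R$. Hence the good points have $y_1$-weight
at least $1$.

\emph{Case 2: $|\det(\xi_s,\xi_{s'})|>\gamma P^2$ for some $s,s'\in S$.}
The triangle $\Delta$ with vertices $\bar p$, $\bar p+\xi_s$ and $\bar p+\xi_{s'}$ has
area greater than $\gamma P^2/2$. Take $z\in N_\ell$ within $\ell$ of $p$; then
$\dist(z,H)\le4R$. The point $p+\theta_s(s-p)$ lies in $K_z$, by convexity if
$|s-p|\le\ell$ and by~\eqref{eq:theta} otherwise. The same holds for $s'$, so
$\Delta\subseteq Y_H$.

The distribution with mass $\theta_s$ on $s$ and $1-\theta_s$ on $p$ has projected mean
$\bar p+\xi_s$, and it has ${\rm E}\,F=\theta_sF(s)\le P^2$. By taking mixtures, every
$u\in\Delta$ is the projected mean of a distribution with ${\rm E}\,F\le P^2$. The
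optimum supported on $A_H(u)$ minimizes ${\rm E}\,F$, so $A_H(u)$ contains a good
point. Hence the good points have $y_2$-weight at least $1$.

\medskip\noindent\emph{Total cost.}
There are at most $h+1$ values of $R$, and they give distinct values of $\ell$. Summing
over these, the Cauchy--Schwarz inequality, \eqref{eq:net} and~\eqref{eq:jones} yield
\[ \sum_{\ell,z}\beta(z,\ell)\,\ell\le
\Bigl(\sum_{\ell,z}\beta(z,\ell)^2\ell\Bigr)^{1/2}\Bigl(\sum_{\ell,z}\ell\Bigr)^{1/2}
=O(\sqrt h\,\Lambda). \]
By~\eqref{eq:y1} and~\eqref{eq:y2}, the total cost is
$O\bigl(h\gamma+h^{3/4}/(\gamma\sqrt q)\bigr)\Lambda=O(h^{-0.02}+h^{-0.03})\Lambda$.
\end{proof}

\section{Separating the remaining balls}\label{sec:walls}

We now turn to $\B'$. For a ball $B$ define
\[ f_B(x)=\frac{|x-c_B|^2-r_B^2}{2r_B}. \]
At a point at distance $d>0$ from $B$ its value is $d+d^2/(2r_B)$. This is at least
$d$, and it is at most $2d$ if $d\le r_B$. In particular $f_B>0$ on $G$. All functions
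$f_B$ lie in the five-dimensional space spanned by $1,x_1,x_2,x_3,|x|^2$. The
\emph{contact set} of $B$ at \emph{tolerance} $\sigma$ is
\[ Z_B(\sigma)=\{s\in S: f_B(s)\le\sigma\}. \]

\subsection{The hierarchy}

For $B\in\B'$, let $R$ be the power of $b$ with $R/b<r_B\le R$, and let $Q$ be the
half-open cube of the grid $R\ZZ^3$ that contains $c_B$. The balls with the same pair
$(R,Q)$ form a \emph{cluster}.

We build one tree for each cluster. A node $v$ has a set $\B_v$ of balls and two
parameters $(\sigma,L)$, both powers of two. Whenever a node is created, we leave out
of it the balls whose contact set at its tolerance $\sigma$ is empty. A node without
balls is not created. We write $Z_v=\bigcup_{B\in\B_v}Z_B(\sigma)$. The root is created
from the whole cluster, with parameters $(R/b^3,4R)$.

If $L\le b\sigma$, we create one child from all of $\B_v$, with parameters
$(\sigma/b,L)$. If $L>b\sigma$, we call $v$ a \emph{splitting node}. A ball $B\in\B_v$
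is then \emph{short} if $\diam\,Z_B(\sigma)\le L/b$, and \emph{long} otherwise.
\begin{itemize}
\item For each short ball pick a point of its contact set. Group the short balls by the
cube of the grid $(L/b)\ZZ^3$ that contains this point. From each group create a child
with parameters $(\sigma,4L/b)$.
\item For long balls $B,B'$ let
\[ \delta_v(B,B')=\max_{s\in Z_v}\ \max\Bigl\{
\frac{f_B(s)+b^2\sigma}{f_{B'}(s)+b^2\sigma},\
\frac{f_{B'}(s)+b^2\sigma}{f_{B}(s)+b^2\sigma}\Bigr\}. \]
Note that $\log\delta_v$ satisfies the triangle inequality. Choose a maximal set of
long balls, the \emph{leaders}, with pairwise $\delta_v>2$. Assign each long ball to a
leader with $\delta_v\le2$. From each of these groups create a child with parameters
$(\sigma/b,L)$.
\end{itemize}

\begin{lemma}\label{lem:tree}
Each tree has depth $O(k)$. For every node $v$ with parameters $(\sigma,L)$ and every
$B\in\B_v$,
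\begin{equation}\label{eq:scales}
r_B/q<\sigma\le r_B/b^2,\qquad \sigma\le L\le4b\,r_B ,
\end{equation}
\begin{equation}\label{eq:inv}
\diam\,Z_v\le L,\qquad f_B\le b^5\sigma\ \text{ on }Z_v .
\end{equation}
\end{lemma}
\begin{proof}
Since $B$ is not grazing and $Z_B(\sigma)\neq\emptyset$, we have $\sigma>r_B/q$. The
other inequalities in~\eqref{eq:scales} hold at the root and are preserved by every
step. So both parameters lie in $[R/(bq),4R]$. Every step divides one of them by at
least $b/4$, which bounds the depth by $O(\log_b q)=O(k)$.

At the root, the centers are within $\sqrt3R$ of each other, and a contact point is
within $R+\sigma$ of the center of its ball. Hence $\diam\,Z_v\le4R$, and on $Z_v$ we
have $f_B\le(3R)^2/(2R/b)\le b^2R=b^5\sigma$.

Now assume~\eqref{eq:inv} for $v$ and let $u$ be a child, so that $Z_u\subseteq Z_v$.
If $L\le b\sigma$, then every point of $Z_v$ is within $\sigma+L\le2b\sigma\le r_B$ of
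$B$, so $f_B\le4b\sigma\le b^5(\sigma/b)$ there. If $u$ consists of short balls, then
$\diam\,Z_u\le(2+\sqrt3)L/b\le4L/b$. If $u$ consists of long balls, then each
$s\in Z_u$ has $f_{B'}(s)\le\sigma/b$ for some $B'\in\B_u$. Every $B\in\B_u$ has
$\delta_v(B,B')\le4$, so $f_B(s)\le4b^2\sigma\le b^5(\sigma/b)$. In each case the other
half of~\eqref{eq:inv} is inherited from $v$.
\end{proof}

\paragraph{Conflicts.}
A probe $(p,\eps)$ is \emph{light} at $v$ if $\eps\le\sigma/(2b)$. If such a probe
serves $B\in\B_v$, then
\begin{equation}\label{eq:light}
f_B(p)\le2\eps\le\sigma/b .
\end{equation}
In particular $p\in Z_B(\sigma)$, and $B$ belongs to a child of $v$.

Two long balls $B,B'$ of a splitting node $v$ form an \emph{$\eps$-conflict at $v$} if
some light probe $(p,\eps)$ serves both, the angle $\angle c_B\,p\,c_{B'}$ is at most
$1/10$, and $\delta_v(B,B')>3000$. A conflict is a requirement in the sense of
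Section~\ref{sec:probes}: a probe meets it by serving one of the two balls.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0$ with the following property. If $\A\subseteq\B_v$
contains no $\eps$-conflict at $v$, then the balls of $\A$ served by any one light
probe $(p,\eps)$ belong to at most $C_0$ children of $v$.
\end{lemma}
\begin{proof}
We may assume that $v$ is a splitting node. The point picked for a short ball served by
the probe is within $L/b$ of $p$. So these balls belong to $O(1)$ children.

Divide the long balls of $\A$ served by the probe into $O(1)$ classes, so that within a
class the directions of the vectors $c_B-p$ differ by at most $1/10$. Fix a class and a
ball $B_0$ in it. As there is no conflict, the leader $B$ of any ball in the class has
$\delta_v(B,B_0)\le6000$. For these leaders consider the functions
$(f_B+b^2\sigma)/(f_{B_0}+b^2\sigma)$ on $Z_v$. They lie in a vector space of dimension
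at most five and take values in $[1/6000,6000]$. Any two of them differ by a factor
greater than $2$ at some point, and so by at least $1/6000$ in the maximum norm. A
volume argument shows that there are $O(1)$ of them.
\end{proof}

\subsection{Walls}

We next construct small sets of probes that meet all conflicts. We need the
one-dimensional case of Dudley's approximation theorem~\cite{Du74}, in the following
form.

\begin{lemma}\label{lem:dudley}
Let $g_0,g_1$ be real functions on a finite set $Z$ with $\max g_1-\min g_1\le\Delta$,
and let $0<\eps\le\Delta$. There is a set $W\subseteq Z$ of $O(\sqrt{\Delta/\eps})$
points such that $\min_W(g_0+tg_1)\le\min_Z(g_0+tg_1)+\eps$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Let $s_t$ minimize $g_0+tg_1$. Then $g_1(s_t)$ is nonincreasing in $t$. Cut $[0,1]$,
and an interval of length $\Delta$ containing the range of $g_1$, into
$j=\lceil\sqrt{\Delta/\eps}\rceil$ equal parts each. By monotonicity the points
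$(t,g_1(s_t))$ occupy fewer than $2j$ of the resulting boxes. For each occupied box put
one corresponding point $s_{t'}$ into $W$. For $t$ in the same box as $t'$,
\[ (g_0+tg_1)(s_{t'})-(g_0+tg_1)(s_t)\le(t-t')\bigl(g_1(s_{t'})-g_1(s_t)\bigr)
\le\Delta/j^2\le\eps . \qedhere \]
\end{proof}

The idea of the next lemma is as follows. Up to additive constants and scaling, the
functions $f_B$ form a three-dimensional space. We enclose those that concern us in a
box and draw a grid on its surface. Adding a multiple of $|x-p|^2$ to $f_B$ corresponds
to shrinking $B$ toward $p$, and this pushes the segment between two conflicting balls
onto the surface of the box. The resulting path has to cross the grid. The grid
consists of segments, to which Lemma~\ref{lem:dudley} applies.

\begin{lemma}\label{lem:wall}
Let $\V$ be a set of splitting nodes, possibly from different trees, with the same
parameters $(\sigma,L)$. Let $Z\subseteq S$ have diameter at most $4L$ and contain
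$Z_v$ for all $v\in\V$. Let $D\ge\sigma$ be such that $f_B\le D$ on $Z$ for all long
balls $B$ of these nodes. Then for every size $\eps\le\sigma/(2b)$, all
$\eps$-conflicts at nodes of $\V$ are met by a set of
\[ \lesssim\frac D\sigma\sqrt{\frac D\eps} \]
probes, each of size $O(\eps)$.
\end{lemma}
\begin{proof}
Every point of $Z$ is within $5L$ of each long ball $B$, and $r_B\ge L/(4b)$. So
$f_B\le5L+50bL$ on $Z$, and we may assume that $D\le b^2L$.

Let $E$ be the four-dimensional space spanned by $1,x_1,x_2,x_3,|x|^2$ modulo the
constant functions. Add to the seminorm $\max_Zf-\min_Zf$ a tiny multiple of any norm
on $E$. We obtain a norm $\|\cdot\|$ with $\|f\|\ge\max_Zf-\min_Zf$ for all $f$, and
with $\|f_B\|\le2D$ for all the long balls.

\medskip\noindent\emph{Construction.}
Let $o$ range over a maximal $(L/b^5)$-separated subset of $Z$, and let $e$ range over
the six signed coordinate unit vectors. There are $O(b^{15})$ pairs $(o,e)$. For each
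pair consider the linear functional $\varphi(f)=\langle\nabla f(o),e\rangle$ on $E$ and
the three-dimensional affine space $A=\{\varphi=1\}$. Skip the pair if $A$ has no
element of norm at most $6D$. Otherwise fix such an element $g_*$.

By Auerbach's lemma, $\ker\varphi$ has a basis $u_1,u_2,u_3$ such that
$\max_i|t_i|\le\|\sum_i t_iu_i\|\le\sum_i|t_i|$ for all reals $t_i$. The parallelepiped
\[ \Pi=\Bigl\{g_*+\sum_it_iu_i:\ |t_i|\le13D\Bigr\}\subset A \]
has diameter at most $78D$, and its relative interior contains all elements of $A$ of
norm at most $6D$. Subdivide each face of $\Pi$ into $j\times j$ equal cells, where
$j=\lceil52D/\sigma\rceil$. Each cell has diameter at most $\sigma$. The cell
boundaries, including the edges of $\Pi$, form a \emph{grid} of $O(D/\sigma)$ segments
of length $26D$. Apply Lemma~\ref{lem:dudley} to each segment, and let $W\subseteq Z$
be the union of the resulting sets over all segments and all pairs $(o,e)$. Then
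$|W|\lesssim(D/\sigma)\sqrt{D/\eps}$, and
\begin{equation}\label{eq:grid}
\min_W\psi\le\min_Z\psi+\eps\qquad\text{for every $\psi$ on one of the grids.}
\end{equation}
We claim that the probes $\pi(s,60\eps)$ with $s\in W$ meet all the conflicts.

\medskip\noindent\emph{A conflict gives a path on the boundary of $\Pi$.}
Let $B,B'$ be an $\eps$-conflict at $v\in\V$, with probe $(p,\eps)$; then $p\in Z$. The
gradients $\nabla f_B(p)=(p-c_B)/r_B$ and $\nabla f_{B'}(p)$ have lengths in $[1,2]$ and
make an angle of at most $1/10$. Choose $e$ so that its angle with $\nabla f_B(p)$ has
cosine at least $1/\sqrt3$, and choose $o$ within $L/b^5$ of $p$. Moving from $p$ to
$o$ changes either gradient by at most $4/b^4$. Therefore
$\varphi(f_B),\varphi(f_{B'})\in[\frac13,3]$. For $t\in[0,1]$ let
\[ g_t=(1-t)\frac{f_B}{\varphi(f_B)}+t\,\frac{f_{B'}}{\varphi(f_{B'})}\in A . \]
Then $\|g_t\|\le6D$. So the pair $(o,e)$ was not skipped, and $g_t$ is interior to
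$\Pi$.

Put $\eta(x)=|x-p|^2$ and $\kappa=\varphi(\eta)=2\langle o-p,e\rangle$, so that
$|\kappa|\le2L/b^5$. Since both balls are long,
\begin{equation}\label{eq:far}
\text{each of $Z_B(\sigma)$ and $Z_{B'}(\sigma)$ contains a point where }
\eta\ge L^2/(4b^2).
\end{equation}
Hence $\|\eta\|\ge L^2/(4b^2)$, whereas $\|\kappa g_t\|\le12L^2/b^3$. So the vector
$\eta-\kappa g_t\in\ker\varphi$ has norm at least $L^2/(8b^2)$. The ray from $g_t$ in
this direction leaves $\Pi$ at a point
\[ \psi_t=(1-\lambda_t\kappa)\,g_t+\lambda_t\eta,\qquad
0<\lambda_t\le78D\cdot\frac{8b^2}{L^2}\le\frac{624\,b^4}{L}, \]
which depends continuously on $t$. We have $|\lambda_t\kappa|\le1248/b\le\frac12$. Thus
$\psi_t$ is represented by the function
\[ \psi_t=\alpha_tf_B+\alpha'_tf_{B'}+\lambda_t\eta,\qquad
\alpha_t,\alpha'_t\ge0,\quad \tfrac16\le\alpha_t+\alpha'_t\le\tfrac92,\quad
\alpha_1=\alpha'_0=0 . \]
From now on we use this representative. By~\eqref{eq:light},
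$0\le\psi_t(p)\le9\eps$.

\medskip\noindent\emph{The path meets the grid.}
Suppose it does not. Then $\psi_0$ and $\psi_1$ lie in the same cell, so
$\|\psi_0-\psi_1\|\le\sigma$. Comparing with the values at $p$ and writing
$\mu=\lambda_1-\lambda_0$, we obtain
\[ |\alpha_0f_B-\alpha'_1f_{B'}-\mu\eta|\le\sigma+9\eps\le2\sigma\qquad\text{on }Z. \]
If $\mu\ge0$, evaluate this at the point of $Z_B(\sigma)$ given by~\eqref{eq:far}, and
use $f_{B'}>0$. If $\mu<0$, evaluate it at the point of $Z_{B'}(\sigma)$, and use
$f_B>0$. Either way $|\mu|L^2/(4b^2)\le\frac92\sigma+2\sigma\le7\sigma$. Since
$\eta\le16L^2$ on $Z$, it follows that
\[ |\alpha_0f_B-\alpha'_1f_{B'}|\le448\,b^2\sigma+2\sigma\le450\,b^2\sigma
\qquad\text{on }Z. \]
As $\alpha_0,\alpha_1'\in[\frac16,\frac92]$, we get $f_B\le27f_{B'}+2700\,b^2\sigma$ on
$Z$, and the same with $B$ and $B'$ exchanged. So $\delta_v(B,B')\le2701$, contrary to
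the definition of a conflict.

Hence some $\psi_t$ lies on the grid. By~\eqref{eq:grid}, some $s\in W$ has
$\psi_t(s)\le\psi_t(p)+\eps\le10\eps$. The functions $f_B$, $f_{B'}$ and $\eta$ are
nonnegative at $s$, so $\min\{f_B(s),f_{B'}(s)\}\le60\eps$. Both radii $r$ satisfy
$r/q\le\eps\le r/b^3$. By~\eqref{eq:snap}, $\pi(s,60\eps)$ serves $B$ or $B'$.
\end{proof}

\subsection{Deep conflicts}

An $\eps$-conflict at a node with tolerance $\sigma$ is \emph{deep} if
$\eps\le\sigma/h^{1.9}$. The walls for deep conflicts may be too large for exhaustive
search. However, the flatness of $G$ lets us pay for all of them.

\begin{lemma}\label{lem:deep}
All deep conflicts, at all nodes of all trees, are met by a set of probes of cost
$\lesssim h^{-0.1}\Lambda$.
\end{lemma}
\begin{proof}
Assign each splitting node $v$, with parameters $(\sigma,L)$, to a point $z\in N_L$
within $L$ of some point of $Z_v$. Then $Z=S\cap U(z,2L)$ contains $Z_v$. Write
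$\beta=\beta(z,L)$ and $w=\beta L$. We first show that every long ball $B$ of $v$
satisfies
\begin{equation}\label{eq:flat}
\frac{L^2}{8b^2r_B}\le\sigma+50b^2w,\qquad\text{and}\qquad
f_B\le70b^2\sigma+b^5w\ \text{ on }Z .
\end{equation}

Choose $s_0,s_1\in Z_B(\sigma)$ at distance $d\in(L/b,L]$. By the definition of
$\beta$, every point of $G\cap U(z,4L)$ is within $2\beta L^2/d\le2bw$ of its
orthogonal projection onto the line $s_0s_1$. The point and its projection both lie in
$U(s_0,6L)$, where $|\nabla f_B|\le(r_B+\sigma+6L)/r_B\le25b$ by~\eqref{eq:scales}. So
projecting changes the value of $f_B$ by at most $50b^2w$. On the line itself,
\begin{equation}\label{eq:line}
f_B\bigl((1-t)s_0+ts_1\bigr)=(1-t)f_B(s_0)+tf_B(s_1)+t(t-1)\frac{d^2}{2r_B}.
\end{equation}
The spanner $G$ contains a path of length at most $2L$ from $s_0$ to $s_1$. This path
lies in $U(z,4L)$, and one of its points projects to the midpoint of $s_0s_1$. Since
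$f_B>0$ on $G$, the value of $f_B$ at the midpoint is at least $-50b^2w$.
Now~\eqref{eq:line} with $t=\frac12$ gives $d^2/(8r_B)\le\sigma+50b^2w$, which implies
the first inequality in~\eqref{eq:flat}. A point of $Z$ projects to a parameter $t$
with $|t|\le4b$. So the value of $f_B$ at that point is at most
\[ 5b\sigma+17b^2(4\sigma+200b^2w)+50b^2w\le70b^2\sigma+b^5w . \]
This proves~\eqref{eq:flat}.

Fix $(z,L,\sigma,\eps)$ with $\eps\le\sigma/h^{1.9}$. Let $\V$ be the set of splitting
nodes with parameters $(\sigma,L)$ that are assigned to $z$, and suppose that one of
them has an $\eps$-conflict $B,B'$. Then $\sigma<b^5w$, since otherwise~\eqref{eq:flat}
would give $\delta_v(B,B')\le72$. Hence Lemma~\ref{lem:wall} applies to $\V$ and $Z$
with $D=71b^7w$. Moreover, \eqref{eq:flat} gives $L^2/r_B\lesssim w$. Together with
$\eps\ge r_B/q$, this yields $D/\eps\lesssim\beta^2q$. So all $\eps$-conflicts at nodes
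of $\V$ are met at cost
\[ \lesssim\eps\cdot\frac{w}{\sigma}\cdot\beta\sqrt q
=\frac\eps\sigma\,h^{1.8}\,\beta^2L\le h^{-0.1}\beta(z,L)^2L . \]
By~\eqref{eq:scales}, $\sigma$ and $\eps$ are powers of two in $[L/(4bq),L]$. So for
given $(z,L)$ there are $O(\log^2h)\lesssim1$ choices for them. Summing over $(z,L)$
and applying~\eqref{eq:jones} completes the proof.
\end{proof}

\section{TSPN for balls in $\RR^3$}\label{sec:algorithm}

We can now state the algorithm and prove Theorem~\ref{thm:main}.

A probe is \emph{relevant} to a cluster $(R,Q)$ if it serves one of its balls. Its size
then lies in $[R/(bq),100R]$, and its center is within $101R$ of $Q$. So a cluster has
$O((bq)^3)\le h^{12}$ relevant probes, of $O(\log h)$ different sizes. Conversely, a
probe is relevant to $O(k)$ clusters, since there are $O(k)$ choices for $R$ and $O(1)$
choices of $Q$ for each.

Above the root of each tree we add a \emph{top node}, which holds the entire cluster.
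(It has no child if the root was not created.) For a node $v$ and $\A\subseteq\B_v$,
the procedure {\sc Search}$(v,\A)$ tries every set $Y$ of at most $h^{0.97}$ probes
relevant to the cluster. Let $\A_Y$ be the set of balls of $\A$ not served by $Y$. If
each ball of $\A_Y$ belongs to a child of $v$, the procedure calls
{\sc Search}$(u,\A_Y\cap\B_u)$ for every child $u$. If none of these calls fails, the
union of $Y$ and their results is a candidate. The procedure returns a cheapest
candidate, and fails if there is none. Any set it returns serves $\A$.

\medskip
\noindent{\bf Algorithm~B.}
\begin{itemize}\itemsep 1pt
\item[] {\sc Step 1:} Construct $S$, $G$, the other initial segments, and the set $\B$,
as in Section~\ref{sec:probes}.
\item[] {\sc Step 2:} Use Lemma~\ref{lem:greedy} to find probes that serve all grazing
balls.
\item[] {\sc Step 3:} Build the trees for $\B'$, list all deep conflicts, and use
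Lemma~\ref{lem:greedy} to find probes that meet them.
\item[] {\sc Step 4:} For each cluster, run {\sc Search} on its top node and on those of
its balls that were not served in Step~3.
\item[] {\sc Step 5:} Replace every chosen probe by its star from
Observation~\ref{obs:star}. Return a closed walk that traverses each segment of the
resulting network twice.
\end{itemize}

\paragraph{Algorithm analysis.}
It remains to bound the cost of Step~4. A solution that uses many probes of one size
can pay for a wall, and once the wall is in place these probes can be passed down to the
children.

\begin{lemma}\label{lem:search}
Let $v$ be a node of height $j$, and let $\A\subseteq\B_v$ contain no deep conflict. If
a set $X$ of probes serves $\A$, then {\sc Search}$(v,\A)$ returns a set of cost at most
$(C_0+1)^{j+1}\cost(X)$.
\end{lemma}
\begin{proof}
We may assume that all probes in $X$ are relevant. We find a set $Y$ of at most
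$h^{0.97}$ relevant probes, and a set $X_u\subseteq X$ for each child $u$, such that
\begin{itemize}\itemsep 0pt
\item[(i)] $\cost(Y)\le\cost(X)$, and every ball of $\A_Y$ belongs to a child;
\item[(ii)] $X_u$ serves $\A_Y\cap\B_u$, and $\sum_u\cost(X_u)\le C_0\cost(X)$.
\end{itemize}
The lemma then follows by induction on $j$, because
$1+C_0(C_0+1)^j\le(C_0+1)^{j+1}$.

If $v$ is a top node, let $Y$ consist of the probes of $X$ of size greater than
$R/(2b^3)$. There are only $O(b^9)$ relevant probes of such sizes. Each ball
$B\in\A_Y$ is served by a smaller probe $(p,\eps)\in X$. Then
$f_B(p)\le2\eps\le R/b^3$, so $B$ belongs to the root $u$. Take $X_u=X$.

Otherwise let $(\sigma,L)$ be the parameters of $v$, and put $m=h^{0.96}$. For every
size $\eps$ occurring in $X$ we define a set $W_\eps$ of probes.

\emph{Case 1: $\eps>\sigma/(2b)$.} By~\eqref{eq:inv}, the restrictions to $Z_v$ of the
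functions $f_B$, $B\in\B_v$, have maximum norm at most $b^5\sigma$. They lie in a space
of dimension at most five, so a maximal $\sigma$-separated subfamily has $O(b^{25})$
members. For each member pick a point $s$ of its contact set, and put $\pi(s,2\sigma)$
into $W_\eps$. Every $B\in\B_v$ has $f_B(s)\le2\sigma$ at one of these points.
By~\eqref{eq:snap} and~\eqref{eq:scales}, $W_\eps$ serves all of $\B_v$.

\emph{Case 2: $\sigma/h^{1.9}<\eps\le\sigma/(2b)$ and $v$ is a splitting node.} Let
$W_\eps$ be given by Lemma~\ref{lem:wall} with $\V=\{v\}$, $Z=Z_v$ and $D=b^5\sigma$.
It meets all $\eps$-conflicts at $v$, and it has
$\lesssim\sqrt{\sigma/\eps}\le h^{0.95}$ members.

\emph{Case 3: all other cases.} Then $\A$ contains no $\eps$-conflict at $v$. Let
$W_\eps=\emptyset$.

In every case $|W_\eps|\le m$ and $\cost(W_\eps)\le m\eps$, and we may delete the
irrelevant probes from $W_\eps$. Now form $Y$ size by size. If $X$ has at most $m$
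probes of size $\eps$, put them into $Y$. Otherwise call $\eps$ \emph{crowded} and put
$W_\eps$ into $Y$. Then $\cost(Y)\le\cost(X)$ and $|Y|=O(m\log h)\le h^{0.97}$.

If some crowded size falls under Case~1, then $\A_Y=\emptyset$ and we are done.
Otherwise every ball of $\A_Y$ is served by a probe of $X$ of crowded size, and such a
probe is light at $v$. By~\eqref{eq:light} the ball belongs to a child, which
proves~(i). Let $X_u$ consist of the probes of $X$ of crowded size that serve a ball of
$\A_Y\cap\B_u$. For each crowded $\eps$, the set $\A_Y$ contains no $\eps$-conflict at
$v$. By Lemma~\ref{lem:spread}, each probe lies in at most $C_0$ of the sets $X_u$.
This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 produces a connected network of length $O(L^*)$ that contains $G$ and meets all
balls outside $\B$. By Lemmas~\ref{lem:greedy}, \ref{lem:grazing} and~\ref{lem:deep},
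the probes chosen in Steps~2 and~3 cost $\lesssim h^{-0.02}\Lambda$, which is at most
$\Lambda$.

The balls passed to Step~4 contain no deep conflict. Apply Lemma~\ref{lem:search} to
each top node, with $X$ the set of probes of $X^*$ (Lemma~\ref{lem:opt}) that are
relevant to its cluster. The trees have depth $O(k)$, and a probe is relevant to $O(k)$
clusters. So Step~4 succeeds and costs at most
$O(k)\,(C_0+1)^{O(k)}\cost(X^*)=2^{O(k)}L^*$. All balls of $\B$ are now served, and
Step~5 returns a tour of length $2^{O(k)}L^*$. Recall that $k$ is an absolute constant.

There are $O(nh)$ probes and $O(kn)$ nodes. So Steps~1, 2, 3 and~5 take polynomial
time; note that they never compute the numbers $\beta(z,\ell)$ or the walls. A call of
{\sc Search} tries at most $(h^{12}+1)^{h^{0.97}}$ sets $Y$, and the recursion has depth
$O(k)$. Since $h=O_k(\log n)$, the total number of sets tried at any one node is at most
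\[ 2^{O(k\,h^{0.97}\log h)}=n^{o(1)} . \]
Hence Step~4 takes polynomial time as well.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Balls in $\RR^3$ admit a constant approximation ratio, whatever their radii and
overlaps. The proof depends on the dimension. In $\RR^d$ the grid in
Lemma~\ref{lem:wall} would have dimension $d-2$, and the factor $\sqrt{D/\eps}$ would
become $(D/\eps)^{(d-2)/2}$. Already for $d=4$, our estimates leave walls that are both
too large to enumerate and too expensive to pay for. We close with three questions that
our method does not answer.

\begin{itemize}\itemsep 0pt
\item[(1)] Does Theorem~\ref{thm:main} hold in $\RR^4$?
\item[(2)] Can a moderate constant ratio be achieved in $\RR^3$, by an algorithm that
avoids exhaustive search?
\item[(3)] Is there a constant ratio for homothets of an arbitrary fixed convex body in
$\RR^3$?
\end{itemize}

\end{document}
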